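\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ka}{\mathfrak k}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
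\newcommand{\du}{\,\mathrm du}

\begin{document}
\title{Minimal length in an orbit closure at finite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected complex reductive group act linearly on a finite-dimensional vector space. By a theorem of Zhang and of Franks and Walter, the invariant part of $v^{\ot k}$ grows at an exponential rate given by the capacity of $v$, the least norm in its orbit closure.

We determine the norm of the invariant part itself, up to a factor that depends neither on $k$ nor on $v$. It is the $k$-th power of the capacity times an explicit determinantal factor. This holds in all large degrees that are not excluded by a divisibility obstruction, with no stability or genericity hypothesis. The constants depend only on the group and the size of the weights, and our bound for them is optimal up to an absolute constant in the exponent. We also show that the capacity of each vector is certified exactly by a single invariant polynomial, and we extend the estimate to highest weight vectors, uniformly in the weight.
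\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group with maximal compact subgroup $K$, and let $\phi\colon G\to\GL(V)$ be a nontrivial rational representation with a $K$-invariant inner product. The \emph{capacity} of $v\in V$ is
\[
 \capa(v)=\inf_{g\in G}\norm{\phi(g)v},
\]
and $v$ is \emph{semistable} if $\capa(v)>0$. Invariants give lower bounds for the capacity. Write $\Pi_k$ for the orthogonal projection of $V^{\ot k}$ onto its invariants. Write $\val_k(v)$ for the maximum of $\abs{p(v)}$ over homogeneous invariant polynomials $p$ of degree $k$ with $\norm p_\infty\le1$, where the supremum norm is taken on the unit sphere. Then
\begin{equation}\label{eq:weak}
 \norm{\Pi_kv^{\ot k}}\le\val_k(v)\le\capa(v)^k .
\end{equation}
The main theorem of Franks and Walter~\cite{FW} is that
\begin{equation}\label{eq:FW}
 \limsup_{k\to\infty}\,\norm{\Pi_kv^{\ot k}}^{1/k}=\capa(v).
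\end{equation}
Their proof applies Laplace's method at a fixed vector. It does not say how large $k$ must be, and its constants degenerate when the vector approaches one with a larger stabilizer. We replace \eqref{eq:FW} by a two-sided estimate that holds for all vectors at once.

The estimate involves three quantities. The first measures the size of the representation. Let $d$ and $r$ be the dimension and rank of $K$, and let $\Phi$ be the action of its Lie algebra $\ka$. Fix an invariant Euclidean norm on $\ka$ with $\norm{\Phi(X)}\le\abs X$, and use the associated bi-invariant metric to define
\[
 L=\max\{2d,\diam K\}.
\]
For example, $L=\max\{2n^2,\pi N\sqrt n\}$ is a valid choice for every polynomial representation of $\GL(n)$ of degree $N$, whatever its dimension.

The second is a quadratic form on $\ka$. For semistable $v$, let $w$ have minimal norm in $\overline{G\cdot v}$ and put
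\[
 Q_v(X)=\norm{\Phi(X)w}^2/\norm w^2 .
\]
By the Kempf--Ness theorem~\cite{KN}, $w$ is unique up to $K$, so the eigenvalues of $Q_v$ depend only on $v$. They lie in $[0,1]$.

The third is a period. Let $m(v)$ be the greatest common divisor of the $k\geq1$ with $\Pi_kv^{\ot k}\ne0$, and let $m$ be the least common multiple of $m(v)$ over all semistable $v$. It is finite because the invariant ring is finitely generated.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds with $M=L^{Cd}$. For every semistable $v\in V$ and every $k\ge M$ divisible by $m$,
\begin{equation}\label{eq:main}
 e^{-M}\,\frac{\capa(v)^{2k}}{\sqrt{\det(I+kQ_v)}}
 \le\norm{\Pi_kv^{\ot k}}^2\le
 M\,\frac{\capa(v)^{2k}}{\sqrt{\det(I+kQ_v)}}
\end{equation}
and
\begin{equation}\label{eq:sup}
 e^{-M}\capa(v)^k\le\val_k(v)\le\capa(v)^k .
\end{equation}
Moreover, for each semistable $v$, any $\lfloor(2L)^r\rfloor$ consecutive integers $k\ge M$ include one for which \eqref{eq:main} and \eqref{eq:sup} hold.
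\end{thm}

Thus the dependence on $k$ and $v$ is found up to a constant factor. The divisibility condition is necessary: if $m\nmid k$, then $\Pi_kv^{\ot k}=0$ for some semistable $v$. The size of $M$ is also of the right form. In every dimension $d$ there are representations with $L$ arbitrarily large for which \eqref{eq:main} forces $M\ge\frac15\bigl(L/(2\pi\sqrt d)\bigr)^d$, even if only large $k$ are considered (Example~\ref{exa:torus}).

\subsection{Duality and attainment}
In~\cite{FW}, formula \eqref{eq:FW} is interpreted as strong duality for the problem of minimizing the norm on an orbit. By \eqref{eq:sup}, a dual certificate with relative error $\eps\in(0,1)$ always exists in degree at most $L^{O(d)}/\eps$. In fact the dual optimum is attained, so no limit is needed at all.

\begin{thm}\label{thm:attained}
Let $v$ be semistable. Then $\val_k(v)=\capa(v)^k$ for all sufficiently large $k$ divisible by $m(v)$.
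\end{thm}

\noindent Here the threshold on $k$ must in general depend on $v$, again by Example~\ref{exa:torus}.

\subsection{Highest weights}
Let $\Lambda_+$ be the monoid of dominant weights. For $\lambda\in\Lambda_+$, let $V_\lambda$ be the irreducible representation with highest weight $\lambda$, let $d_\lambda$ be its dimension, and let $v_\lambda^\dagger\in V_\lambda^*$ be a unit lowest weight vector. Denote by $\Pi^+_{k,\lambda}$ and $\Pi_{k,\lambda}$ the orthogonal projections of $V^{\ot k}$ onto the highest weight vectors of weight $\lambda$ and onto the isotypical component of type $\lambda$. Franks and Walter show that, along a fixed rational ray, their growth rates are
\[
 \capa_{\lambda/k}(v)=\capa(v^{\ot k}\ot v_\lambda^\dagger)^{1/k}
 \qquad\text{and}\qquad
 \Capa_{\lambda/k}(v)=\sup_{u\in K}\capa_{\lambda/k}(\phi(u)v).
\]
Our method treats all rays simultaneously, including those near or on the boundary of the moment polytope.

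\begin{thm}\label{thm:hw}
There are an integer $m_+\ge1$ and a constant $c>0$, depending only on the representation, with the following property. Let $v\in V$, let $k$ be a positive multiple of $m_+$, and let $\lambda\in m_+\Lambda_+$. If $x=v^{\ot k}\ot v_\lambda^\dagger$ is semistable, then
\begin{equation}\label{eq:hw}
 c\,\frac{d_\lambda\capa_{\lambda/k}(v)^{2k}}{\sqrt{\det(I+Q_x)}}
 \le\norm{\Pi^+_{k,\lambda}v^{\ot k}}^2\le
 \frac1c\,\frac{d_\lambda\capa_{\lambda/k}(v)^{2k}}{\sqrt{\det(I+Q_x)}},
\end{equation}
and otherwise $\Pi^+_{k,\lambda}v^{\ot k}=0$. In both cases,
\begin{equation}\label{eq:iso}
 c\,k^{-d/2}d_\lambda\Capa_{\lambda/k}(v)^{2k}
 \le\norm{\Pi_{k,\lambda}v^{\ot k}}^2\le d_\lambda\Capa_{\lambda/k}(v)^{2k}.
\end{equation}
\end{thm}

\noindent For the standard action of a torus, \eqref{eq:hw} is Stirling's estimate for multinomial probabilities, in the form that remains valid when some of the counts are small.

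\subsection{Related work}
The closest earlier work is~\cite{FW}, from which we take the expression of $\norm{\Pi_kv^{\ot k}}^2$ as an integral over $K$ and the reduction of highest weights to invariants. For a fixed $v$, their Proposition~3.1 gives the asymptotics as $k\to\infty$ along a progression, including the power of $k$. What Theorem~\ref{thm:main} adds is uniformity in $v$, an explicit range of $k$, and explicit constants. As explained in~\cite{FW}, formula \eqref{eq:FW} also follows from work of Zhang~\cite{Zhang}. Botero, Christandl, and Vrana~\cite{BCV} independently proved related large deviations results.

Up to normalization, $\norm{\Pi_kv^{\ot k}}^2$ is the diagonal of an invariant Bergman kernel. Asymptotic expansions of such kernels were obtained by Paoletti~\cite{Paoletti} and by Ma and Zhang~\cite{MZ} when zero is a regular value of the moment map. Galasso~\cite{Galasso} recently obtained an expansion within distance $O(k^{-1/2})$ of a fixed singular point. These results apply to general polarized manifolds and are more precise where they apply. They do not cover vectors that approach several nested singular strata at arbitrary rates, which is the main difficulty here.

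Our strategy is to construct an invariant in one favorable degree, depending on the vector, and then to take products. It resembles that of Donaldson and Sun for the partial $C^0$ estimate~\cite{DS}. We find the degree without a compactness argument, by combining Ruzsa's covering argument~\cite{Ruzsa} with a pigeonhole over scales of the kind used by Gromov~\cite{Gromov}. Theorem~\ref{thm:main} implies a degree bound for invariants defining the null cone. We claim no novelty for that consequence; see Derksen~\cite{Derksen}.

\subsection{Organization of the paper}
Section~\ref{sec:basic} contains estimates for the modulus and phase of a matrix coefficient. Theorems~\ref{thm:main} and~\ref{thm:attained} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:hw} in Section~\ref{sec:hw}. Section~\ref{sec:appl} gives the worst-case rate of convergence and the example showing sharpness.

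\section{Matrix coefficients and basic estimates}\label{sec:basic}
We may replace $K$ by $\phi(K)$, identifying its Lie algebra with $(\ker\Phi)^\perp$. This does not increase $d$, $r$, or the diameter, and it does not change $\det(I+kQ_v)$. We keep the original $L$. So assume $K\subseteq\mathrm U(V)$, and omit $\phi$ and $\Phi$ from the notation. Inner products are linear in the second argument. In Sections~\ref{sec:basic}, \ref{sub:scale}, and~\ref{sub:glue}, all constants in $O(\cdot)$ are absolute.

With Theorem~\ref{thm:hw} in mind, we work with a product of arbitrarily many unit vectors at which the moment map vanishes:
\begin{equation}\label{eq:xi}
 \xi=w_1\ot\dots\ot w_s\in W=V^{\ot s},\qquad
 \ip{\xi,X\xi}=\sum_i\ip{w_i,Xw_i}=0\quad(X\in\ka).
\end{equation}
The vector $u\xi$ satisfies the same condition for every $u\in K$. No constant will depend on $s$. Put $Q(X)=\norm{X\xi}^2$ and $F(u)=\ip{\xi,u\xi}$. Write $\Pi$ for the projection onto invariants in any representation, and $\vol$ or $\mathrm du$ for the Haar probability measure. We want to estimate
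\[
 a_t=\norm{\Pi\,\xi^{\ot t}}^2=\int_KF(u)^t\du .
\]

\subsection{The modulus}
Let $\mathcal H$ be the real Hilbert space of $s$-tuples of Hermitian operators on $V$, with squared norm $\frac12\sum_i\tr H_i^2$. The group $K$ acts on it by conjugation. Define
\[
 \eta=(w_iw_i^\dagger)_i,\qquad b(u)=u\eta-\eta,\qquad\ell(u)=\norm{b(u)}.
\]
Then $b(gu)=b(g)+g\,b(u)$ and $\norm{b(u)-b(g)}=\ell(g^{-1}u)$. In particular, $\ell$ is subadditive and $\ell(u^{-1})=\ell(u)$. Since $\ell(u)^2=\sum_i(1-\abs{\ip{w_i,uw_i}}^2)$, we have
\begin{equation}\label{eq:modulus}
 1-\ell^2\le\abs F^2\le e^{-\ell^2}.
\end{equation}
By \eqref{eq:xi}, $\norm{X\eta}^2=\sum_i(\norm{Xw_i}^2-\abs{\ip{w_i,Xw_i}}^2)=Q(X)$. The element $X$ acts on $\mathcal H$ by a skew-symmetric operator of norm at most $2\abs X$. So for $\abs X\le1$ the spectral theorem gives
\begin{equation}\label{eq:linear}
 \tfrac12\norm{X\eta}\le\ell(e^X)\le\norm{X\eta},\qquad
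 \norm{b(e^X)-X\eta}\le\abs X\,\norm{X\eta}.
\end{equation}
We use two families of compact symmetric neighborhoods of the identity:
\[
 A_R=\{u:\ell(u)\le R\},\qquad B_\eps=\{e^X:\abs X\le\eps\}.
\]
They satisfy $A_RA_{R'}\subseteq A_{R+R'}$ and $B_\eps B_{\eps'}\subseteq B_{\eps+\eps'}$. The metric ball $B_\eps$ is invariant under conjugation, so it commutes with every subset of $K$. For real $t>0$, put
\[
 Z_t=\int_Ke^{-t\ell(u)^2/2}\du,\qquad\Delta_t=\det(I+tQ)^{-1/2}.
\]
By \eqref{eq:modulus}, $a_t\le Z_t$.

\begin{lem}\label{lem:volume}
For $\eps\le1$ we have $\vol B_\eps\ge(\eps/2L)^d$. For all $t>0$,
\[
 L^{-O(d)}\Delta_t\le Z_t\le L^{O(d)}\Delta_t .
\]
Consequently, $Z_t\le Z_{t'}\le L^{O(d)}(t/t')^{d/2}Z_t$ for $0<t'\le t$.
\end{lem}
\begin{proof}
Let $\mathbb B$ be the unit ball of $\ka$. The exponential map is injective on $\mathbb B$, because $\norm X\le\abs X$, and it maps $L\mathbb B$ onto $K$. Its Jacobian is the product of $\abs{\sin(\alpha/2)/(\alpha/2)}$ over the eigenvalues $i\alpha$ of $\operatorname{ad}X$, and $\abs\alpha\le2\abs X$. So the Jacobian is at most $1$ everywhere and at least $2^{-d}$ on $\mathbb B$. The Riemannian volume of $K$ therefore lies between $2^{-d}\abs{\mathbb B}$ and $L^d\abs{\mathbb B}$, where $\abs\cdot$ is Lebesgue measure. Hence
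\[
 (2L)^{-d}\,\abs\Sigma/\abs{\mathbb B}\le\vol(\exp\Sigma)\le2^d\,\abs\Sigma/\abs{\mathbb B}
\]
for compact $\Sigma\subseteq\ka$, where the first inequality requires $\Sigma\subseteq\mathbb B$. This proves the first claim.

The ellipsoid $\mathcal E=\{\abs X^2+tQ(X)\le1\}$ has measure $\Delta_t\abs{\mathbb B}$, and $t\ell^2\le1$ on $\exp\mathcal E$. Thus $Z_t\ge e^{-1/2}(2L)^{-d}\Delta_t$.

For the upper bound, a maximal packing by balls of radius $1/4$ shows that at most $(8L)^d$ balls of radius $1/2$ cover $K$. So $A_R$ is covered by at most that many translates of $B_1\cap A_{2R}$. For $R=j/\sqrt t$ with $j\geq1$, the latter set lies in $\exp(5j\mathcal E)$ by \eqref{eq:linear}. Therefore
\[
 Z_t\le\sum_{j\ge1}e^{-(j-1)^2/2}\vol A_{j/\sqrt t}
 \le\Delta_t\sum_{j\ge1}e^{-(j-1)^2/2}(80Lj)^d\le L^{O(d)}\Delta_t,
\]
using $j^d\le d!\,e^j\le L^de^j$. The last claim follows from $\Delta_{t'}\le(t/t')^{d/2}\Delta_t$.
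\end{proof}

\subsection{The phase}
On $A_{1/2}$, define $\theta=\arg F$ with values in $\RR/2\pi\ZZ$. In this group, $\abs\cdot$ denotes the distance to zero.

\begin{lem}\label{lem:phase}\leavevmode
\begin{enumerate}
\item[(a)] If $u,u'\in A_{1/4}$, then $\abs{\theta(uu')-\theta(u)-\theta(u')}\le2\ell(u)\ell(u')$.
\item[(b)] If $\abs X\le1$ and $u,e^Xu\in A_y$ with $y\le1/10$, then $\abs{\theta(e^Xu)-\theta(u)}\le50\abs Xy^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The difference $F(uu')-F(u)F(u')=\ip{u^{-1}\xi,(I-\xi\xi^\dagger)u'\xi}$ has modulus at most $\ell(u)\ell(u')$, and $\abs{F(u)F(u')}\ge15/16$. Both facts follow from \eqref{eq:modulus}. Now use $\abs{\arg(1+z)}\le\frac\pi2\abs z$ for $\abs z<1$.

(b) Write $X=iH$. If $x,x'$ are unit vectors with $\gamma=\ip{x,x'}\ge\sqrt3/2$, then
\[
 \operatorname{Im}\ip{x,Xx'}=\tfrac12\bigl(\ip{x,Hx}+\ip{x',Hx'}-\ip{x-x',H(x-x')}\bigr)
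\]
and $\norm{x-x'}^2=2(1-\gamma)$. It follows that
\begin{equation}\label{eq:midpoint}
 \abs*{\operatorname{Im}\frac{\ip{x,Xx'}}{\ip{x,x'}}-\frac{\ip{x,Hx}+\ip{x',Hx'}}2}
 \le2\abs X\frac{1-\gamma}\gamma\le2\abs X\bigl(1-\abs{\ip{x,x'}}^2\bigr).
\end{equation}
The outer expressions do not change when $x'$ is multiplied by a phase, so the bound holds whenever $\abs{\ip{x,x'}}\ge\sqrt3/2$.

Put $u_\tau=e^{\tau X}u$ for $\tau\in[0,1]$. By \eqref{eq:linear}, $\ell(e^{\tau X})\le2\ell(e^X)\le4y$, so $\ell(u_\tau)\le5y\le1/2$. Sum \eqref{eq:midpoint} over the pairs $(x,x')=(w_i,u_\tau w_i)$. The first terms add up to $\frac{\mathrm d}{\mathrm d\tau}\theta(u_\tau)$. The second terms add up to zero, by \eqref{eq:xi} for $\xi$ and $u_\tau\xi$. So the derivative has modulus at most $2\abs X\ell(u_\tau)^2\le50\abs Xy^2$.
\end{proof}

Next we split off a torsion part from the phase. Put
\[
 J=\lfloor(2L)^r\rfloor\ge4,\qquad R_0=1/(20J^2).
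\]

\begin{lem}\label{lem:round}
For $u\in A_{R_0}$ there is a unique decomposition $\theta(u)=\chi(u)+\beta(u)$ in which $\chi(u)\in\RR/2\pi\ZZ$ has order at most $J$ and $\beta(u)\in[-J^{-3},J^{-3}]$. It has the following properties.
\begin{enumerate}
\item[(a)] If $u,u',uu'\in A_{R_0}$, then $\chi(uu')=\chi(u)+\chi(u')$ and $\abs{\beta(uu')-\beta(u)-\beta(u')}\le2\ell(u)\ell(u')$.
\item[(b)] If $\abs X\le1$ and $u,e^Xu\in A_y$ with $y\le R_0$, then $\chi(e^Xu)=\chi(u)$ and $\abs{\beta(e^Xu)-\beta(u)}\le50\abs Xy^2$.
\item[(c)] There are $h\in K$ and $\xi'\in W$ with $h\xi'=e^{i\chi(u)}\xi'$ and $\norm{\xi'-\xi}\le3J\ell(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be a maximal torus containing $u$, with Lie algebra $\mathfrak t$. Each element of $T$ has a logarithm of norm at most $L$ in $\ka$. It then has one in $\mathfrak t$: conjugate the logarithm into $\mathfrak t$, and use that $K$-conjugate elements of $T$ are conjugate under the Weyl group. So $\exp(\mathfrak t\cap\frac12\mathbb B)$ has Haar measure at least $(2L)^{-r}$ in $T$, and two of its translates by $1,u,\dots,u^J$ meet. This gives $u^j=e^X$ with $1\le j\le J$, $X\in\mathfrak t$, and $\abs X\le1$.

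Put $h=e^{-X/j}u$, so that $h^j=1$. By \eqref{eq:linear}, $\ell(e^{X/j})\le2\ell(u^j)/j\le2\ell(u)$. Hence $\ell(h)\le3\ell(u)$ and $j\ell(h)\le1/4$. Repeated use of Lemma~\ref{lem:phase}(a) gives $\abs{j\theta(h)}\le j^2\ell(h)^2$. So there is $\chi$ with
\[
 j\chi=0,\qquad\abs{\theta(h)-\chi}\le j\ell(h)^2 .
\]
By Lemma~\ref{lem:phase}(b), $\abs{\theta(u)-\theta(h)}\le450\,\ell(u)^2$. Thus $\abs{\theta(u)-\chi}\le(9J+450)R_0^2\le J^{-3}$, which proves existence.

A nonzero signed sum of at most three elements of order at most $J$ has modulus at least $2\pi J^{-3}$. This exceeds $3J^{-3}+50R_0^2$. Uniqueness follows, and so do (a) and (b) in view of Lemma~\ref{lem:phase}.

For (c), put $h'=e^{-i\chi}h$, a unitary operator on $W$ with $h'^j=I$. Then
\[
 \norm{h'\xi-\xi}^2\le2(1-\abs{F(h)})+\abs{\theta(h)-\chi}^2\le3\ell(h)^2\le(6\ell(u))^2 .
\]
So $\xi'=\frac1j\sum_{n=0}^{j-1}h'^n\xi$ has the required properties.
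\end{proof}

\section{Proof of uniform duality and attainment}\label{sec:proof}
The integral $a_t=\int F^t$ can be far smaller than $Z_t$, because of cancellation. We first show that this cannot happen throughout a long range of degrees. We then reach the other degrees by multiplying invariants.

\subsection{A range of degrees without cancellation}\label{sub:scale}
\begin{prp}\label{prp:scale}
There is $M_1=L^{O(d)}$ with $M_1\ge R_0^{-2}$ such that the following holds. For every $\xi$ as in \eqref{eq:xi} and every real $k_0\ge M_1^2$, there are a real $t_0\in[k_0/M_1,k_0]$ and $u_0\in K$ with $\ell(u_0)\le t_0^{-1/2}$ such that
\[
 a_t\ge Z_t/4\qquad\text{for all integers }t\in[t_0,3t_0]\text{ with }t\chi(u_0)=0 .
\]
\end{prp}
\begin{proof}
By Lemma~\ref{lem:volume}, $Z_{t/2}/Z_t\le L^{O(d)}\le e^{O(L^2)}$. So we can fix $S=2^{j_1}=O(L)$, with $j_1\geq8$ an integer, such that
\begin{equation}\label{eq:S}
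 e^{-S^2/120}\,Z_{t/2}/Z_t\le1/100\qquad\text{for all }t>0 .
\end{equation}
Put $\eps_j=4^{-j}S^{-2}$ and $\eps=\eps_{j_1}/2$.

\medskip\noindent\emph{Step 1: Choice of the scale.}
The function $U(R)=\vol(B_\eps A_R)$ takes values in $[(\eps/2L)^d,1]$. Let $R_1=(30k_0)^{-1/2}$, and choose $R\in\{R_1,2R_1,4R_1,\dots\}$ maximizing $U(R)R^{-1/9}$. Then
\begin{equation}\label{eq:growth}
 R/R_1\le(2L/\eps)^{9d},\qquad U(2^jR)\le2^{j/9}U(R)\quad(j=0,1,2,\dots).
\end{equation}
Put $t_0=1/(30R^2)$ and $\rho=SR$. Take $M_1=\max\{(2L/\eps)^{18d},S^4R_0^{-2}\}$. Then $k_0\ge t_0\ge k_0/M_1\ge M_1$, and hence $\rho\le S^2R\le R_0$.

Let $E=B_\eps A_R$. Choose a maximal family of disjoint translates $gE$ with $g\in A_{2^jR}$ that includes $E$ itself. They all lie in $B_\eps A_{2^{j+1}R}$, so by \eqref{eq:growth} there are at most $2^{(j+1)/9}$ of them. By maximality and $EE^{-1}\subseteq B_{2\eps}A_{2R}$,
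\begin{equation}\label{eq:cover}
 A_{2^jR}\text{ is covered by at most }2^{(j+1)/9}\text{ sets }gB_{2\eps}A_{2R}\text{ with }g\in A_{2^jR}.
\end{equation}
For $j=7$ the family consists of $E$ alone, so
\begin{equation}\label{eq:stable}
 A_{128R}\subseteq B_{2\eps}A_{2R}.
\end{equation}
Define $N_j=B_{\eps_j}A_{2^jR}$ for $7\le j\le j_1$, and $\Omega=A_\rho\cap N_7$. We will show that the phase of $F^t$ is small on $\Omega$, and that $\Omega$ carries most of the integral $Z_t$.

\medskip\noindent\emph{Step 2: The phase on $\Omega$.}
By \eqref{eq:stable}, each $u\in\Omega$ can be written as $e^Xh$ with $h\in A_{2R}$ and $\abs X\le2\eps_7$. Lemma~\ref{lem:round}(b) gives
\begin{equation}\label{eq:reduce}
 \chi(u)=\chi(h),\qquad\abs{\beta(u)-\beta(h)}\le100\,\eps_7\rho^2\le R^2 .
\end{equation}
Since $A_{2R}A_{2R}\subseteq\Omega$, the finite set $\chi(\Omega)=\chi(A_{2R})$ is closed under addition. It is therefore a cyclic group. Choose $u_0\in A_{2R}$ such that $\chi(u_0)$ generates it, and note that $2R\le t_0^{-1/2}$.

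Let $\beta_*=\sup_{A_{2R}}\abs\beta$. For $u\in A_{2R}$, Lemma~\ref{lem:round}(a) and \eqref{eq:reduce} give
\[
 2\abs{\beta(u)}-8R^2\le\abs{\beta(u^2)}\le\beta_*+R^2 .
\]
Hence $\beta_*\le9R^2$, and $\abs\beta\le10R^2$ on $\Omega$. From now on let $t$ be as in the statement. Then $\abs{\arg F^t}\le10tR^2\le1$ on $\Omega$. Also $t\rho^4\le1$, so $\abs F^t\ge(1-\ell^2)^{t/2}\ge e^{-t(\ell^2+\ell^4)/2}\ge e^{-1/2}e^{-t\ell^2/2}$ there. As $e^{-1/2}\cos1>0.32$, we obtain
\begin{equation}\label{eq:core}
 \operatorname{Re}F^t\ge0.32\,e^{-t\ell^2/2}\qquad\text{on }\Omega .
\end{equation}

\medskip\noindent\emph{Step 3: The mass outside $\Omega$.}
Let $P$ be the probability measure $Z_t^{-1}e^{-t\ell(u)^2/2}\du$. By \eqref{eq:S},
\begin{equation}\label{eq:outer}
 P(K\setminus A_\rho)\le e^{-t\rho^2/4}Z_{t/2}/Z_t\le1/100 .
\end{equation}
Inside $A_\rho$ we need a bound that does not lose a factor $L^{O(d)}$. It comes from the identity
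\begin{equation}\label{eq:mgf}
 \int e^{t\ip{b(u),b(g')}}\,\mathrm dP(u)=e^{t\ell(g')^2/2}\qquad(g'\in K),
\end{equation}
which follows by expanding the square in $\int e^{-t\norm{b(u)-b(g')}^2/2}\du=Z_t$.

Fix $7\le j<j_1$ and put $\delta=\eps_j/2$. Since $\eps_{j+1}+2\eps\le\delta$, it follows from \eqref{eq:cover} that $N_{j+1}$ is covered by at most $2^j$ sets $D=gB_\delta A_{2R}$ with $g\in A_\rho$. We claim that
\begin{equation}\label{eq:piece}
 P(D\cap A_\rho)\le e^{-4^j/480}\qquad\text{if }D\not\subseteq N_j .
\end{equation}
For such $D$, every $g'\in gB_\delta$ has $\ell(g')>(2^j-2)R$, since otherwise $D\subseteq g'B_{2\delta}A_{2R}\subseteq N_j$. Consider the compact convex set
\[
 \mathcal C=\{b(g)+gX\eta:\ \abs X\le\delta,\ \norm{X\eta}\le6\rho\}\subseteq\mathcal H .
\]
By \eqref{eq:linear}, the point of $\mathcal C$ given by $X$ is within $\kappa=6\delta\rho$ of $b(ge^X)$. Here $\kappa\rho\le R^2$ and $\kappa\le R$. Let $z$ be the point of $\mathcal C$ nearest to the origin, put $\zeta=\norm z$, and choose $g'\in gB_\delta$ with $\norm{b(g')-z}\le\kappa$. Then
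\[
 \ell(g')\le\zeta+R,\qquad\zeta\ge(2^j-3)R .
\]
Now let $u=ge^Xh\in D\cap A_\rho$, with $\abs X\le\delta$ and $h\in A_{2R}$. Then $\ell(e^X)\le3\rho$, so $\norm{X\eta}\le6\rho$. Hence $b(u)$ is within $2R+\kappa\le3R$ of $\mathcal C$. By convexity, $\ip{z',z}\ge\zeta^2$ for all $z'\in\mathcal C$. Therefore
\[
 \ip{b(u),b(g')}\ge\ip{b(u),z}-\kappa\rho\ge\zeta^2-3R\zeta-R^2 .
\]
Markov's inequality and \eqref{eq:mgf} now give
\[
 P(D\cap A_\rho)\le\exp\Bigl(t\bigl(-\tfrac12\zeta^2+4R\zeta+\tfrac32R^2\bigr)\Bigr)\le e^{-t\zeta^2/4},
\]
where we used $\zeta\ge125R$. Since $\zeta\ge2^{j-1}R$ and $tR^2\ge1/30$, this proves \eqref{eq:piece}.

As $A_\rho\subseteq N_{j_1}$, every point of $A_\rho\setminus\Omega$ lies in $N_{j+1}\setminus N_j$ for some $7\le j<j_1$. So
\[
 P(A_\rho\setminus\Omega)\le\sum_{j\ge7}2^je^{-4^j/480}\le1/100 .
\]
With \eqref{eq:outer} we get $P(\Omega)\ge0.98$. By \eqref{eq:core} and \eqref{eq:modulus}, $a_t\ge(0.32\cdot0.98-0.02)Z_t\ge Z_t/4$.
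\end{proof}

\subsection{Products of invariants}\label{sub:glue}
Consider the invariant polynomials on $W$ given by
\[
 p_t(z)=\ip{\Pi\,\xi^{\ot t},z^{\ot t}}=\int_K\ip{u\xi,z}^t\du,\qquad\text{so that }p_t(\xi)=a_t .
\]

\begin{lem}\label{lem:supnorm}
For $t\ge2$ we have $\norm{p_t}_\infty\le L^{O(d)}Z_t$.
\end{lem}
\begin{proof}
Let $n=\lfloor t/2\rfloor$ and define $\mathcal T\colon W^{\ot n}\to L^2(K)$ by $(\mathcal Ty)(u)=\ip{(u\xi)^{\ot n},y}$. For a unit vector $z$, we have $\abs{p_t(z)}\le\norm{\mathcal Tz^{\ot n}}^2\le\norm{\mathcal T\mathcal T^*}$. The operator $\mathcal T\mathcal T^*$ has kernel $F(u^{-1}u')^n$, so its norm is at most $\int\abs F^n\le Z_n$. Now apply Lemma~\ref{lem:volume}.
\end{proof}

We also use the following inequality of Carlen, Lieb, and Loss~\cite[Theorem~1.1]{CLL}. If $Y$ is a complex $k\times k$ matrix with columns $Y_1,\dots,Y_k$, then $\abs{\perm Y}\le k!\,k^{-k/2}\prod_j\norm{Y_j}_2$. Since $x\le e^{x-1}$, it implies
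\begin{equation}\label{eq:CLL}
 \frac{\abs{\perm Y}}{k!}\le\exp\Bigl(-\frac1{2k}\sum_{j,j'}\bigl(1-\abs{Y_{jj'}}^2\bigr)\Bigr).
\end{equation}

\begin{prp}\label{prp:product}
There is an absolute constant $C$ such that the following holds with $M=L^{Cd}\geq J$. For every $\xi$ as in \eqref{eq:xi} and every $k_0\ge M$, there is a positive integer $q\le J$ such that all multiples $k$ of $q$ in $[k_0,2k_0]$ satisfy
\[
 e^{-M}\Delta_k\le a_k\le M\Delta_k,\qquad\val_k(\xi)\ge e^{-M}.
\]
If $s=1$, then $q$ divides $m$.
\end{prp}
\begin{proof}
The upper bound follows from $a_k\le Z_k$ and Lemma~\ref{lem:volume}. Take $t_0$ and $u_0$ from Proposition~\ref{prp:scale}, and let $q\le J\le t_0$ be the order of $\chi(u_0)$. Put $f=\lceil t_0/q\rceil$. Every integer that is at least $f$ is a sum of integers in $[f,2f-1]$, and $(2f-1)q\le3t_0$. So we can write
\[
 k=t_1+\dots+t_n,\qquad t_\alpha\in[t_0,3t_0]\cap q\ZZ,\qquad n\le k/t_0\le2M_1 .
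\]
Then $a_{t_\alpha}\ge Z_{t_\alpha}/4\ge Z_k/4$ for each $\alpha$. By Lemma~\ref{lem:supnorm}, the polynomial $p=\prod_\alpha p_{t_\alpha}$ satisfies
\[
 p(\xi)/\norm p_\infty\ge L^{-O(dn)}\ge\exp(-L^{O(d)}).
\]
This proves the bound for $\val_k(\xi)$.

To bound $a_k$, put
\[
 \Psi=\bigotimes_{\alpha=1}^n\Pi\,\xi^{\ot t_\alpha}
 =\int_{K^n}\bigotimes_{\alpha=1}^n(u_\alpha\xi)^{\ot t_\alpha}\du .
\]
Let $\mathcal S$ be the orthogonal projection of $W^{\ot k}\cong(V^{\ot k})^{\ot s}$ onto $(\Sym^kV)^{\ot s}$. The vector $\mathcal S\Psi$ is invariant, and its inner product with $\xi^{\ot k}$ is $\prod_\alpha a_{t_\alpha}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:test}
 a_k\ge(Z_k/4)^{2n}\big/\norm{\mathcal S\Psi}^2 .
\end{equation}
We have
\[
 \norm{\mathcal S\Psi}^2=\int_{K^n}\int_{K^n}\prod_{i=1}^s\frac{\perm Y^{(i)}}{k!}\du\du',
\]
where $Y^{(i)}$ is the $k\times k$ block matrix whose $(\alpha,\gamma)$ block has size $t_\alpha\times t_\gamma$ and constant entry $\ip{u_\alpha w_i,u'_\gamma w_i}$. By \eqref{eq:CLL}, the integrand has modulus at most
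\[
 \exp\Bigl(-\frac1{2k}\sum_{\alpha,\gamma}t_\alpha t_\gamma\,\ell(u_\alpha^{-1}u'_\gamma)^2\Bigr).
\]
Keep only the $2n-1$ terms with $\alpha=1$ or $\gamma=1$. Integrate first over $u_2,\dots,u_n$ and then over $u'_1,\dots,u'_n$. With Lemma~\ref{lem:volume}, this gives
\[
 \norm{\mathcal S\Psi}^2\le\bigl(Z_{t_0^2/k}\bigr)^{2n-1}\le\bigl(L^{O(d)}(2M_1)^dZ_k\bigr)^{2n-1}.
\]
Substituting in \eqref{eq:test}, we find $a_k\ge L^{-O(d^2n)}Z_k\ge\exp(-L^{O(d)})\Delta_k$.

Finally, suppose $s=1$. Apply Proposition~\ref{prp:scale} a second time, with $M_1^2$ in place of $k_0$. Together with Lemma~\ref{lem:supnorm}, it yields a homogeneous invariant $p$ of positive degree $t\le3M_1^2$ with $\norm p_\infty=1$ and $\abs{p(\xi)}\ge L^{-O(d)}$. For $\norm x\le1/t$ we have $\abs{p(\xi+x)}\le3$, so $\abs{p(\xi+x)-p(\xi)}\le4t\norm x$ by the Schwarz lemma. Hence there is $M_2=L^{O(d)}$ such that all vectors within $1/M_2$ of $\xi$ are semistable.

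Choose $C$ so large that also $M\ge M_1(3JM_2)^2$. Then the original $u_0$ satisfies $3J\ell(u_0)\le1/M_2$. By Lemma~\ref{lem:round}(c), there are a semistable $\xi'\in V$ and $h\in K$ with $h\xi'=e^{i\chi(u_0)}\xi'$. Every homogeneous invariant that is nonzero at $\xi'$ must then have degree divisible by $q$. So $q$ divides $m(\xi')$, and hence $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ have minimal norm in $\overline{G\cdot v}$. Replacing $v$ by $w$ changes none of the quantities in the theorem, and by homogeneity we may assume $\norm w=1$. Minimality implies $\ip{w,Xw}=0$ for $X\in\ka$. So Proposition~\ref{prp:product} applies to $\xi=w$, with $s=1$ and $Q=Q_v$. If $m$ divides $k$, take $k_0=k$. Given $J$ consecutive integers that are at least $M$, let $k_0$ be the first. They lie in $[k_0,2k_0]$, and one of them is divisible by $q$. The upper bound in \eqref{eq:sup} is part of \eqref{eq:weak}.
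\end{proof}

\subsection{Attainment}
We now fix the vector and correct $p_k$ so that its maximum modulus on the unit sphere is attained exactly at the minimal vector.

\begin{proof}[Proof of Theorem~\ref{thm:attained}]
As above, assume that $v=w=\xi$ is a unit vector of minimal norm in its orbit closure. Constants in this proof may depend on $w$, but not on $k$. All degrees are multiples of $m(v)$.

The tensor product of invariants is invariant, so $a_{k+l}\ge a_ka_l$. In particular, $a_l>0$ for all large $l$. Fix one such $l$ in each relevant residue class modulo $m$. Theorem~\ref{thm:main} and Lemma~\ref{lem:volume} then show that, for all large $k$,
\begin{equation}\label{eq:fixed}
 a_k\ge c_1Z_k\ge c_2k^{-d/2},
\end{equation}
with $c_1,c_2>0$. Put $P_k=p_k/a_k$, so that $P_k(w)=1$. Let $\mathcal N=(\CC w+\mathfrak gw)^\perp$, where $\mathfrak g=\ka\oplus i\ka$.

We first bound $P_k$ on the slice $w+\mathcal N$. Let $K_{[w]}$ be the stabilizer of the line $\CC w$. The map $b$ embeds the compact manifold $K/K_{[w]}$ in $\mathcal H$. So each $u\in K$ can be written as $e^Xh$ with $h\in K_{[w]}$ and $\abs X\le c_3\ell(u)$. For $x\in\mathcal N$,
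\[
 \abs{\ip{uw,x}}=\abs{\ip{(e^X-I-X)w,x}}\le\tfrac12c_3^2\,\ell(u)^2\norm x .
\]
As $\abs F=\sqrt{1-\ell^2}$ when $s=1$, there is $\delta>0$ such that $\abs{\ip{uw,w+x}}\le e^{-\ell(u)^2/4}$ for $\norm x\le\delta$. Thus
\begin{equation}\label{eq:slice}
 \abs{P_k(w+x)}\le Z_{k/2}/a_k\le c_4\qquad(x\in\mathcal N,\ \norm x\le\delta).
\end{equation}
By Cauchy's estimate, the differentials $\omega_k=\mathrm dP_k(w)|_{\mathcal N}$ are bounded.

Next we cancel these differentials. Let $E_k\subseteq\mathcal N^*$ be the affine space of all $\mathrm dp(w)|_{\mathcal N}$, where $p$ is a homogeneous invariant of degree $k$ with $p(w)=1$. Multiplication of invariants shows $E_k+E_l\subseteq E_{k+l}$. Fix $l$ with $E_l$ nonempty and of maximal dimension, and let $E$ be its space of directions. By maximality, every nonempty $E_k$ lies in a single coset $e_k\in\mathcal N^*/E$. For such $k$, the sequence $je_k=e_{jk}=\omega_{jk}+E$ is bounded as $j\to\infty$, so $e_k=0$. Hence $E_l=E$ and $\omega_k\in E$.

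Using an affine right inverse of $p\mapsto\mathrm dp(w)|_{\mathcal N}$, choose a bounded sequence of homogeneous invariants $\tilde p_k$ of degree $l$ with $\tilde p_k(w)=1$ and $\mathrm d\tilde p_k(w)|_{\mathcal N}=-\omega_k$. Put $p=\tilde p_kP_k$. Then $p(w)=1$ and $\mathrm dp(w)|_{\mathcal N}=0$. By \eqref{eq:slice} and the Schwarz lemma,
\[
 \abs{p(w+x)}\le1+c_5\norm x^2\qquad(x\in\mathcal N,\ \norm x\le\delta).
\]
It remains to show that $\norm p_\infty\le1$ for large $k$.

Let $\mathfrak m$ be a complement in $\ka$ of $\{X:Xw=0\}$. For $Y\in\mathfrak m$ and $x\in\mathcal N$ in a sufficiently small fixed neighborhood of zero,
\[
 \norm{e^{iY}(w+x)}^2=1+\norm x^2+2\norm{Yw}^2+O\bigl((\abs Y+\norm x)^3\bigr)\ge1+\tfrac12\norm x^2 .
\]
Let $\mathcal U$ be the set of vectors $z=\sigma ue^{iY}(w+x)$ with $\sigma\in\CC^\times$, $u\in K$, and $Y,x$ in this neighborhood. For such $z$ and all large $k$,
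\[
 \frac{\abs{p(z)}}{\norm z^{k+l}}\le\frac{1+c_5\norm x^2}{(1+\frac12\norm x^2)^{(k+l)/2}}\le1 .
\]
The parametrization of $\mathcal U$ is a submersion at $(1,1,0,0)$, because $\CC w+\mathfrak gw+\mathcal N=V$. So $\mathcal U$ is a neighborhood of $w$ that is stable under $\CC^\times\times K$. Hence there is $\gamma<1$ with $\max_u\abs{\ip{uw,z}}\le\gamma$ for all unit vectors $z\notin\mathcal U$. For these, \eqref{eq:fixed} gives $\abs{p(z)}\le c_6k^{d/2}\gamma^k$, which is less than $1$ for large $k$. Thus $\val_{k+l}(w)=1$ for all large $k$.
\end{proof}

\section{Extension to highest weights and isotypical components}\label{sec:hw}
A lowest weight vector is a tensor product of lowest weight vectors from a fixed finite list. Theorem~\ref{thm:hw} therefore follows from the fact that Proposition~\ref{prp:product} is uniform in the number of factors. We use the following facts from~\cite[Section~4]{FW}, the first two of which are consequences of Schur's lemma:
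\begin{align}
 \norm{\Pi^+_{k,\lambda}v^{\ot k}}^2&=d_\lambda\norm{\Pi(v^{\ot k}\ot v_\lambda^\dagger)}^2,\label{eq:shift}\\
 \norm{\Pi_{k,\lambda}v^{\ot k}}^2&=d_\lambda\int_K\norm{\Pi^+_{k,\lambda}(uv)^{\ot k}}^2\du,\label{eq:average}\\
 \norm{\Pi^+_{k,\lambda}v^{\ot k}}&\le\capa_{\lambda/k}(v)^k .\label{eq:weakhw}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:hw}]
We return to the original group $G$, and allow constants to depend on the representation. Subdivide the Weyl chamber into rational simplicial cones. This gives a finite set $\Gamma\subset\Lambda_+$ such that every $\lambda\in\Lambda_+$ is a sum of $O(1+\abs\lambda)$ elements of $\Gamma$. Put
\[
 V'=V\oplus\bigoplus_{\varpi\in\Gamma}V_\varpi^* .
\]
Rescale the norm on $\ka$ to suit $V'$, which changes $\det(I+Q_x)$ by a bounded factor. Let $M'$ and $J'$ be the constants of Proposition~\ref{prp:product} for $V'$. Choose $m_+\ge M'$ divisible by $1,\dots,J'$.

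If $\lambda=\sum_i\varpi_i$, then $v_\lambda^\dagger\mapsto\bigotimes_iv_{\varpi_i}^\dagger$ extends to an equivariant isometric embedding of $V_\lambda^*$. Write $(k,\lambda)=m_+(k',\lambda')$ and $x'=v^{\ot k'}\ot v_{\lambda'}^\dagger$. Through such embeddings, $x'$ is a product of $s=O(k+\abs\lambda)$ vectors in $V'$, and $x=x'^{\ot m_+}$ after reordering the factors.

If $x$ is not semistable, then $\Pi x=0$, and $\Pi^+_{k,\lambda}v^{\ot k}=0$ by \eqref{eq:shift}. Otherwise $x'$ is semistable. The set of product vectors is closed and $G$-stable, so a minimal vector in $\overline{G\cdot x'}$ has the form $\capa(x')\,\xi$ with $\xi$ as in \eqref{eq:xi}. Its $m_+$-th tensor power is a minimal vector for $x$. Hence
\[
 \norm{\Pi x}^2=\capa(x)^2\,a_{m_+},\qquad Q_x=m_+Q .
\]
Now \eqref{eq:hw} follows from \eqref{eq:shift} and Proposition~\ref{prp:product} with $k_0=m_+$.

In particular, $V_\lambda$ occurs in $V^{\ot k}$ when $x$ is semistable, so $\abs\lambda=O(k)$. Since $Q(X)\le s\abs X^2$, we get $\det(I+Q_x)=O(k^d)$. After decreasing $c$, it follows that for all $v$ and all $u\in K$,
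\[
 \norm{\Pi_{k,\lambda}v^{\ot k}}^2\ge\norm{\Pi^+_{k,\lambda}(uv)^{\ot k}}^2\ge c\,k^{-d/2}d_\lambda\capa_{\lambda/k}(uv)^{2k}.
\]
The supremum over $u$ gives the lower bound in \eqref{eq:iso}. The upper bound follows from \eqref{eq:average} and \eqref{eq:weakhw}.
\end{proof}

\section{Consequences and examples}\label{sec:appl}
\subsection{The rate of convergence}
Theorem~\ref{thm:main} determines the leading term of the worst-case error in \eqref{eq:FW}.

\begin{cor}
Suppose that $V$ contains a semistable vector, and let $d_0$ be the largest complex dimension of a nonzero closed orbit. As $k\to\infty$ through multiples of $m$,
\[
 \sup_{v\text{ semistable}}\ \log\frac{\capa(v)}{\norm{\Pi_kv^{\ot k}}^{1/k}}
 =\frac{d_0}4\,\frac{\log k}k+O\Bigl(\frac1k\Bigr),
\]
where the implied constant depends only on the representation.
\end{cor}
\begin{proof}
Let $w$ be a minimal vector in $\overline{G\cdot v}$. Its orbit is closed, and every nonzero closed orbit arises in this way~\cite{KN}. For $X,Y\in\ka$, the identity $\ip{w,[X,Y]w}=0$ shows that $\ip{Xw,Yw}$ is real. So $Q_v$ has rank $\dim_\RR\ka w=\dim_\CC\mathfrak gw$. Thus $\det(I+kQ_v)\le(1+k)^{d_0}$ for all $v$, and this order of growth is attained by a fixed $v$. Now apply \eqref{eq:main}.
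\end{proof}

\subsection{Sharpness of the constants}
The following example adds a trivial summand to a standard type of torus action whose invariants have exponentially large degree (compare~\cite{DM}).

\begin{exa}\label{exa:torus}
Let $K=\mathrm U(1)^d$ and let $N\ge d$ be a large integer. Let $V=\CC\oplus\CC^{d+1}$, where the first summand is trivial and the second has weights
\[
 \omega_i=e_i-Ne_{i+1}\qquad(0\le i\le d).
\]
Here $e_1,\dots,e_d$ is the standard basis of $\ZZ^d$ and $e_0=e_{d+1}=0$. Taking $\abs X=2N\norm X_2$ gives $L=2\pi N\sqrt d$. Up to scaling, the only linear relation among the $\omega_i$ is $\sum_iN^i\omega_i=0$. So the invariant ring is generated by the first coordinate and one monomial of degree
\[
 \nu=1+N+\dots+N^d\ge\bigl(L/(2\pi\sqrt d)\bigr)^d .
\]
Let $y\in\CC^{d+1}$ be the unit vector with $y_i=\sqrt{N^i/\nu}$. For any $k\ge\nu$, put $x=\nu/(4k)$ and $v=(\sqrt{1-x},\sqrt x\,y)$. The moment map vanishes at $v$, so $\capa(v)=1$, and the eigenvalues of $Q_v$ are at most $x$.

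The number $\norm{\Pi_kv^{\ot k}}^2$ is at most the probability that a binomial variable with parameters $k,x$ is either zero or at least $\nu$. This probability is at most $(1-x)^k+\binom k\nu x^\nu\le e^{-\nu/4}+(e/4)^\nu$. Hence
\[
 \norm{\Pi_kv^{\ot k}}^2\sqrt{\det(I+kQ_v)}\le2e^{-\nu/4}(1+\nu/4)^{d/2}\le e^{-\nu/5}
\]
once $N$ exceeds an absolute constant. So \eqref{eq:main} requires $M\ge\nu/5$, however large $k$ is.

Now let $p$ be a homogeneous invariant of degree $k$ with $\norm p_\infty\le1$, and put $f(\zeta)=p(1,\zeta y)$. Then $f$ is a polynomial in $\zeta^\nu$ with $\abs{f(0)}\le1$, and $\abs f\le e^{\nu/2}$ on the circle $\abs\zeta^2=\nu/k$. Since $x/(1-x)\le\nu/(3k)$, the Schwarz lemma gives
\[
 \abs{p(v)}=(1-x)^{k/2}\,\abs*{f\Bigl(\sqrt{x/(1-x)}\Bigr)}
 \le e^{-\nu/8}\bigl(1+2(e/3)^{\nu/2}\bigr)\le3e^{-\nu/8}.
\]
So the loss in \eqref{eq:sup} is also of the right form, and no degree serves for all $v$ in Theorem~\ref{thm:attained}. Finally, the vector $(0,y)$ has period $\nu$. Thus the number $\lfloor(2L)^r\rfloor$ in Theorem~\ref{thm:main} cannot be replaced by anything below $\bigl(L/(2\pi\sqrt r)\bigr)^r$.
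\end{exa}

The example shows that $M=L^{O(d)}$ is best possible as a function of $L$ and $d$, up to the constant in the exponent. It has $d=r$, however. We do not know whether $M=L^{O(r)}$ suffices for all groups.

\end{document}
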